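\documentclass[11pt, leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\ve}{\varepsilon}
\newcommand{\prf}{\par\smallskip\noindent{\sl Proof. \/}}
\newcommand{\finprf}{\unskip\null\hfill$\;\square$\vskip 0.3cm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of exponential propagation \\ for the Fisher-KPP equation \\ with nonlinear fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stan and V\'azquez proved that the level sets of solutions of $u_t+(-\Delta)^s(u^m)=f(u)$ spread exponentially in time when $f$ is of KPP type, $0<s<1$ and $m>(N-2s)_+/N$. We give a short proof that treats all these values of $m$ together. It consists of four comparisons with functions from one explicit family, and uses no Barenblatt solutions, no heat kernel and no iteration. The argument also covers the borderline value $m=N/(N+2s)$. For $m>1$, where the upper and lower exponents of Stan and V\'azquez differ, it shows that the lower one, $f'(0)/(N+2s)$, is exact.
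\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the large-time behavior of the Cauchy problem
\begin{equation}\label{KPP}
\left\{\begin{array}{ll}
u_t+L_su^m=f(u) &\text{in } \RN\times(0,\infty),\\
u(\cdot,0)=u_0 &\text{in } \RN,
\end{array}\right.
\end{equation}
where $L_s=(-\Delta)^s$, $0<s<1$, and
\begin{equation}\label{propf}
f\in C^1([0,1]) \text{ is concave},\qquad f(0)=f(1)=0,\qquad f'(1)<0<f'(0).
\end{equation}
Two values of the diffusion exponent play a role,
$$
m_c=\frac{(N-2s)_+}{N}\qquad\text{and}\qquad m_1=\frac{N}{N+2s},
$$
and we always take $m>m_c$.

\medskip

\noindent{\bf 1.1. Perspective. Linear and exponential propagation.} For $s=m=1$, compactly supported data invade the space with the constant speed $2\sqrt{f'(0)}$, see \cite{Fisher,KPP,AW}. Algebraic tails replace this law by an exponential one. King and McCabe \cite{KM} found this by formal methods for fast diffusion. Cabr\'e and Roquejoffre \cite{CR} proved it for linear fractional diffusion, and Hamel and Roques \cite{HR} for the Laplacian with slowly decaying data.

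\medskip

\noindent{\bf 1.2. Nonlinear fractional diffusion. Earlier proofs.} Exponential propagation for Problem \eqref{KPP} is due to Stan and V\'azquez \cite{SV}. Their proof rests on the existence and the tail asymptotics of Barenblatt solutions \cite{V}, on the positivity estimates of \cite{BV}, and on a further lower estimate for $m>1$. An iteration in time spreads a small positive level. A study of the fractional heat kernel and of growing self-similar solutions then raises that level to $1$. We know of no other proof for $m\ne1$. Audrito and V\'azquez \cite{AV} follow the same scheme for doubly nonlinear local diffusion.

The work closest to ours in method is that of Cabr\'e, Coulon and Roquejoffre \cite{CCR}. For $m=1$ and a logistic reaction, they use the explicit barriers $a/(1+b(t)|x|^{N+2s})$. We take from them the idea of dilating an algebraic profile whose fractional Laplacian is controlled by the profile itself. Their proof relies on the heat kernel to produce the initial tail, and on a lemma of \cite{CR} to reach the higher levels. In the proof below, the barriers perform these two steps as well.

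\medskip

\noindent{\bf 1.3. Main result.} As in \cite{SV}, solutions are strong, take values in $[0,1]$ and are continuous for $t>0$. The definition is written out in Section \ref{sec.sol}. Put
\begin{equation}\label{lambda}
\lambda=\left\{\begin{array}{ll}
2s/(1-m) &\text{if } m_c<m\le m_1,\\[1mm]
N+2s &\text{if } m\ge m_1,
\end{array}\right.
\qquad\qquad \sigma_*=\frac{f'(0)}{\lambda}.
\end{equation}
In both ranges, $\lambda>N$ and $\lambda(1-m)\le2s$.

\begin{theorem}\label{main}
Let $N\ge1$, $0<s<1$, $m>m_c$, and assume \eqref{propf}. Let $u$ solve \eqref{KPP} with a measurable datum $u_0$, not a.e.\ zero, such that
\begin{equation}\label{data}
0\le u_0(x)\le\min\{1,\,C_0|x|^{-\lambda}\}.
\end{equation}
Then, as $t\to\infty$,
\begin{enumerate}
\item $u(x,t)\to0$ uniformly in $\{|x|\ge e^{\sigma t}\}$ for every $\sigma>\sigma_*$;
\item $u(x,t)\to1$ uniformly in $\{|x|\le e^{\sigma t}\}$ for every $\sigma<\sigma_*$.
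\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.}

\noindent$\bullet$ For $m_1<m\le1$ and for $m_c<m<m_1$, this is Theorem 1.1 and Theorem 1.2 of \cite{SV}, respectively. The case $m=m_1$ is announced there without proof.

\noindent$\bullet$ For $m>1$, Theorem 1.3 of \cite{SV} gives part 2, and gives part 1 only for
$$
\sigma>\sigma_3=\Big(1+\frac{2s(m-1)}{N(m-1)+2s}\Big)\sigma_*.
$$
Theorem \ref{main} contains that result and shows that the exact exponent is $\sigma_*$. To our knowledge this is new.

\medskip

\noindent{\bf 1.4. Organization of the proof.} All our barriers have the form
$$
w(x,t)=A(t)\Big(1+\frac{|x|^2}{R(t)^2}\Big)^{-\lambda/2}.
$$
We call $A$ the height, $R$ the radius, and $AR^\lambda$ the tail coefficient. Section \ref{sec.prelim} computes the action of the equation on $w$. Section \ref{sec.outer} proves part 1 with a fixed height and an exponentially growing radius. Section \ref{sec.inner} proves part 2 with three sub-solutions, used one after the other in time:
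\begin{itemize}
\item[I.] The height is fixed and the radius grows from $0$. This creates a tail.
\item[II.] The height decreases while the radius grows fast. This makes the tail coefficient as large as we wish.
\item[III.] The radius is fixed and large, and the height climbs almost to $1$.
\end{itemize}
The standard comparison principle is proved in the Appendix. Section \ref{sec.crit}, on the case $\sigma=\sigma_*$, is a complement and is not used for Theorem \ref{main}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Concept of solution. Comparison}\label{sec.sol}

For smooth bounded functions,
\begin{equation}\label{PV}
L_s\psi(x)=C_{N,s}\,\mathrm{P.V.}\!\int_{\RN}\frac{\psi(x)-\psi(y)}{|x-y|^{N+2s}}\,dy,\qquad C_{N,s}>0.
\end{equation}
For functions that are only bounded, $L_s$ is taken in the sense of distributions. We extend $f$ by zero to $(1,\infty)$ and write
$$
Pv=v_t+L_sv^m-f(v),\qquad g(z)=f(z)/z.
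$$
By \eqref{propf}, $g$ is non-increasing, positive on $(0,1)$, and $g(0+)=f'(0)$.

A bounded function $v\ge0$ is called {\sl admissible} on $[0,T]$ if $v\in C([0,T];L^1(\RN))$ and the distributions $v_t$ and $L_sv^m$ are locally integrable in $\RN\times(0,T)$. A {\sl solution} of \eqref{KPP} is a function $0\le u\le1$, admissible on every $[0,T]$ and continuous for $t>0$, with $Pu=0$ a.e.\ and $u(\cdot,0)=u_0$. The solutions considered in \cite[Section 1.3]{SV} have these properties. For the underlying theory, see \cite{DPQRV}.

\begin{lemma}[Comparison]\label{comp}
Let $v,w$ be admissible on $[0,T]$. If $v(\cdot,0)\le w(\cdot,0)$, and $Pv\le Pw$ a.e.\ on the set $\{v>w\}$, then $v(\cdot,t)\le w(\cdot,t)$ for $0\le t\le T$.
\end{lemma}

\subsection{The fractional Laplacian of an algebraic profile}

We write $X\asymp Y$ if $X/Y$ lies between two positive constants. The upper bounds in the next lemma are those of \cite[Lemma 2.1]{BV}. The sign for $q<N$ is classical, and it is what produces the very singular solution in \cite{V}. The inversion used to find it is familiar from proofs of fractional Hardy inequalities, cf.\ \cite{FS}.

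\begin{lemma}\label{profile}
Let $q>(N-2s)_+$ and $\Psi(x)=(1+|x|^2)^{-q/2}$. For all large $|x|$,
$$
-L_s\Psi(x)\asymp\left\{\begin{array}{ll}
|x|^{-q-2s} &\text{if } q<N,\\
|x|^{-N-2s}\log|x| &\text{if } q=N,\\
|x|^{-N-2s} &\text{if } q>N.
\end{array}\right.
$$
\end{lemma}

\prf Let $\ve=1/|x|$, $\Psi_\ve(y)=(\ve^2+|y|^2)^{-q/2}$, and fix a unit vector $\omega$. By scaling and rotation,
$$
L_s\Psi(x)=\ve^{q+2s}L_s\Psi_\ve(\omega).
$$
Split the integral \eqref{PV} for $L_s\Psi_\ve(\omega)$ at $|y|=1/2$, and let $\ve\to0$. The outer part has a finite limit, because there $\Psi_\ve\to\Psi_0=|y|^{-q}$ uniformly together with two derivatives. In the inner part the kernel lies between two positive constants. For $q\ge N$ it follows that
$$
-L_s\Psi_\ve(\omega)\asymp\int_{|y|<1/2}\Psi_\ve\,dy\asymp
\left\{\begin{array}{ll}\log(1/\ve)&\text{if } q=N,\\ \ve^{N-q}&\text{if } q>N,\end{array}\right.
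$$
as claimed.

For $q<N$, dominated convergence gives $L_s\Psi_\ve(\omega)\to L_s\Psi_0(\omega)$, a finite number, and we must show that it is negative. Apply the inversion $y\mapsto y/|y|^2$ to the region $|y|>1$. Its Jacobian is $|y|^{-2N}$, and $\big|\omega-y/|y|^2\big|=|\omega-y|/|y|$. Hence
$$
L_s\Psi_0(\omega)=C_{N,s}\int_{|y|<1}\frac{(1-|y|^{-q})(1-|y|^{q+2s-N})}{|\omega-y|^{N+2s}}\,dy<0,
$$
since $q>0$ and $q+2s>N$. Here the principal value was computed by removing the inversion-invariant set $\{|y-\omega|^2<\delta^2|y|\}$ in place of $B_\delta(\omega)$. This is allowed, since the two sets differ by a set of measure $O(\delta^{N+1})$ on which the integrand is $O(\delta^{1-N-2s})$.
\finprf

\subsection{The family of barriers}

Set
$$
h(y)=\frac1{1+|y|^2},\qquad \Phi=h^{\lambda/2},\qquad H=\frac{L_s\Phi^m}{\Phi}.
$$
We apply Lemma \ref{profile} with $q=m\lambda$. If $m<m_1$, then $q=\lambda-2s$ lies in $((N-2s)_+,N)$. If $m>m_1$, then $q>N$ and $\lambda=N+2s$. In both cases $-H\asymp1$ near infinity. If $m=m_1$, then $q=N$ and $-H\asymp\log|y|$ near infinity. As $H$ is continuous, there are constants $c,C,\rho>0$, fixed from now on, such that
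\begin{equation}\label{H}
H\le-c\ \text{ for } |y|\ge\rho,\qquad H\le Ch\ \text{ in }\RN,\qquad H\ge-C\ \text{ in $\RN$ if } m\ne m_1.
\end{equation}

Given positive $C^1$ functions $A(t)$ and $R(t)$, let
\begin{equation}\label{w}
w(x,t)=A\,\Phi(y),\qquad y=x/R.
\end{equation}
This function is admissible because $\lambda>N$. Differentiation in $t$ and the scaling of $L_s$ give the identity on which the whole proof rests:
\begin{equation}\label{key}
\frac{Pw}{w}=\frac{A'}{A}+\lambda\frac{R'}{R}\,\big(1-h(y)\big)+D\,H(y)-g(w),\qquad D=A^{m-1}R^{-2s}.
\end{equation}
The factor $D$ measures the strength of the diffusion. We can also write it as $D=(AR^\lambda)^{m-1}R^{\lambda(1-m)-2s}$, where the last exponent is $\le0$. Therefore, for any $b>0$,
\begin{equation}\label{D}
R\ge1\ \text{ and }\ bR^{-\lambda}\le A\le1\quad\Longrightarrow\quad
D\le\left\{\begin{array}{ll}b^{m-1}&\text{if } m<1,\\ R^{-2s}&\text{if } m\ge1.\end{array}\right.
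\end{equation}

\section{Level sets I. Convergence to 0 on outer sets}\label{sec.outer}

\begin{proposition}\label{outer}
If $u_0$ satisfies \eqref{data} and $\sigma>\sigma_*$, then $u\to0$ uniformly in $\{|x|\ge e^{\sigma t}\}$ as $t\to\infty$.
\end{proposition}

\prf Fix $\nu\in(\sigma_*,\sigma)$, and suppose first that $m\ne m_1$. Since $\lambda\nu>f'(0)$, there is a constant $A\ge2^{\lambda/2}$ with
$$
\lambda\nu\,(1-A^{-2/\lambda})>f'(0).
$$
Take $w$ as in \eqref{w} with this height and $R=R_0e^{\nu t}$, where $R_0^\lambda\ge C_0$. Then $w(\cdot,0)\ge u_0$, because $\Phi(y)\ge2^{-\lambda/2}\min\{1,|y|^{-\lambda}\}$. Where $u>w$ we have $w<1$, that is, $h<A^{-2/\lambda}$. At those points \eqref{key} and \eqref{H} give
$$
\frac{Pw}{w}\ge\lambda\nu\,(1-A^{-2/\lambda})-CA^{m-1}R_0^{-2s}-f'(0)\ge0,
$$
provided $R_0$ is large. By Lemma \ref{comp}, $u\le w$. Thus $u\le AR_0^\lambda\,e^{-\lambda(\sigma-\nu)t}$ for $|x|\ge e^{\sigma t}$.

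If $m=m_1$, define $\Phi$ with a slightly smaller exponent $\lambda'\in(N,\lambda)$, such that $\lambda'\nu>f'(0)$ and $m\lambda'>(N-2s)_+$. Then $m\lambda'<N$ and $m\lambda'+2s>\lambda'$, so the new $H$ is bounded by Lemma \ref{profile}. Condition \eqref{data} holds for $\lambda'$ with another $C_0$, and the same argument applies.
\finprf

\noindent{\bf Remark.} The larger exponent $\sigma_3$ in \cite{SV} comes from a super-solution whose height grows exponentially. For $m>1$ its diffusivity grows as well. Keeping the height fixed avoids this loss.

\section{Level sets II. Convergence to 1 on inner sets}\label{sec.inner}

\begin{proposition}\label{inner}
If $u_0$ is not a.e.\ zero and $\sigma<\sigma_*$, then $u\to1$ uniformly in $\{|x|\le e^{\sigma t}\}$ as $t\to\infty$.
\end{proposition}

Since $u(\cdot,t)\to u_0$ in $L^1$ as $t\to0$, the solution is positive at some point $(x_0,t_0)$ with $t_0>0$. We may assume that $\sigma>0$. We may also assume that $x_0=0$, because a translation is absorbed by a slight increase of $\sigma$. By continuity, there are $r>0$ and $\delta\in(0,1)$ such that
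\begin{equation}\label{cyl}
u\ge\delta\quad\text{in } B_r(0)\times[t_0,t_0+r].
\end{equation}
From this we deduce in Lemmas \ref{seed} and \ref{amplify} that {\sl for every $b>0$ there are $t_b>0$ and $R_b\ge1$ such that}
\begin{equation}\label{tail}
u(x,t_b)\ge b\,(R^2+|x|^2)^{-\lambda/2}=bR^{-\lambda}\Phi(x/R)\qquad\text{for all } x\in\RN,\ R\ge R_b.
\end{equation}
We first show how \eqref{tail} implies the proposition. This is Step III.

\medskip

\noindent{\sl Proof of Proposition \ref{inner}.} Fix $\theta\in(\sigma/\sigma_*,1)$. By \eqref{D} we can fix $b$, and then $R_1\ge R_b$, so large that
\begin{equation}\label{small}
CD\le(1-\theta)\,g(\theta)\qquad\text{whenever } R\ge R_1 \text{ and } bR^{-\lambda}\le A\le\theta.
\end{equation}
Let $Z$ solve $Z'=\theta f(Z)$, $Z(0)=\theta$. It is positive and increasing on $\mathbb{R}$, and $Z(-\infty)=0$. For $T>0$ define $R_T$ by $bR_T^{-\lambda}=Z(-T)$. Then
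$$
\frac{d}{dT}\log R_T=\frac{\theta}{\lambda}\,g(Z(-T))\to\theta\sigma_*>\sigma\qquad\text{as } T\to\infty,
$$
so that $e^{\sigma T}/R_T\to0$.

Take $T$ so large that $R_T\ge R_1$. For $0\le t\le T$, let $w$ have the constant radius $R_T$ and the height $A(t)=Z(t-T)$, which increases from $bR_T^{-\lambda}$ to $\theta$. By \eqref{tail}, $w(\cdot,0)\le u(\cdot,t_b)$. Since $H\le C$ and $g(w)\ge g(A)\ge g(\theta)$, we get from \eqref{key} and \eqref{small}
$$
\frac{Pw}{w}\le\theta g(A)+CD-g(A)\le0.
$$
Lemma \ref{comp} now gives $u(x,t_b+T)\ge\theta\,\Phi(x/R_T)$ for every large $T$. On the set $\{|x|\le e^{\sigma(t_b+T)}\}$, the right-hand side tends uniformly to $\theta$ as $T\to\infty$. The proposition follows, since $u\le1$ and $\theta$ is arbitrarily close to $1$.
\finprf

It remains to prove \eqref{tail}. In Step I we need a sub-solution only outside the ball where $u$ is known to be positive, a device also used in \cite[Section 3]{SV}.

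\begin{lemma}[Step I. Creation of the tail]\label{seed}
There are $t_1>0$ and $a\in(0,1)$ such that $u(\cdot,t_1)\ge a\Phi$.
\end{lemma}

\prf Take $A=\delta$ and $R(t)=(\kappa t)^{1/(2s)}$ with $\kappa=2sc\,\delta^{m-1}/\lambda$. Choose $\tau\in(0,r]$ with $\rho R(\tau)\le r$. As $t\to0$ we have $\|w(\cdot,t)\|_1=\delta R^N\|\Phi\|_1\to0$, so $w$ is admissible on $[0,\tau]$ with $w(\cdot,0)=0$.

Suppose that $w(x,t)>u(x,t_0+t)$ with $0<t\le\tau$. Since $w\le\delta$, \eqref{cyl} forces $|x|\ge r$, hence $|y|\ge\rho$. At such a point \eqref{key} and \eqref{H} give
$$
\frac{Pw}{w}\le\lambda\frac{R'}{R}-cD=R^{-2s}\Big(\frac{\lambda\kappa}{2s}-c\,\delta^{m-1}\Big)=0.
$$
By Lemma \ref{comp}, $u(x,t_0+\tau)\ge\delta\,\Phi(x/R(\tau))\ge\delta\min\{1,R(\tau)^\lambda\}\,\Phi(x)$.
\finprf

\begin{lemma}[Step II. Growth of the tail]\label{amplify}
For every $b>0$ there are $t_b>0$ and $R_b\ge1$ for which \eqref{tail} holds.
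\end{lemma}

\prf Let $\mu=g(a)>0$ and $K=C\max\{1,a^{m-1}\}$, and take
$$
A(t)=ae^{-Kt},\qquad R(t)=e^{(K+\mu)t/\lambda}.
$$
Then $w(\cdot,0)=a\Phi\le u(\cdot,t_1)$. The tail coefficient is $AR^\lambda=ae^{\mu t}\ge a$, so $CD\le K$ by \eqref{D}. Using $H\le Ch$ and $g(w)\ge\mu$ in \eqref{key}, we find
$$
\frac{Pw}{w}\le-K+(K+\mu)(1-h)+Kh-\mu=-\mu h\le0.
$$
By Lemma \ref{comp}, $u(x,t_1+t)\ge ae^{\mu t}\,(R(t)^2+|x|^2)^{-\lambda/2}$ for all $t\ge0$. Choose $t\ge0$ with $ae^{\mu t}\ge b$, and put $t_b=t_1+t$ and $R_b=R(t)$.
\finprf

This completes the proof of Theorem \ref{main}.

\section{A complement. The critical exponent}\label{sec.crit}

The case $\sigma=\sigma_*$ is left open in \cite{SV}. Under a mild extra condition on $f$, the same family locates the level sets up to a constant factor. For logistic reactions, results of this type are known when $m=1$ \cite{CCR} and for local fast diffusion \cite{AV}.

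\begin{proposition}\label{crit}
In the setting of Theorem {\rm\ref{main}}, assume that $m\ne m_1$ and
\begin{equation}\label{dini}
\int_0^1\big(f'(0)-g(z)\big)\,\frac{dz}{z}<\infty,
\end{equation}
as is the case if $f\in C^{1,\alpha}$. For every $\theta\in(0,1)$ there is $C_\theta>1$ such that, for large $t$,
$$
u(x,t)<\theta\ \text{ if } |x|\ge C_\theta\, e^{\sigma_*t},\qquad
u(x,t)>\theta\ \text{ if } |x|\le C_\theta^{-1}e^{\sigma_*t}.
$$
\end{proposition}

\prf $\bullet$ Fix $\ve,\gamma>0$ with $\gamma<\min\{2\ve/\lambda,\ 2s-\ve(m-1)\}$. Take $A=R^\ve$, where
$$
(\lambda+\ve)R'/R=f'(0)+R^{-\gamma}
$$
and $R(0)$ is large. As in Section \ref{sec.outer}, $w(\cdot,0)\ge u_0$, and $h<R^{-2\ve/\lambda}$ where $u>w$. At those points
$$
\frac{Pw}{w}\ge R^{-\gamma}-(f'(0)+1)R^{-2\ve/\lambda}-CR^{\ve(m-1)-2s}\ge0.
$$
Hence $u\le w\le R^{\lambda+\ve}|x|^{-\lambda}$. Since $R$ grows at least exponentially, $R^{-\gamma}$ is integrable in time, and so $R^{\lambda+\ve}=O(e^{f'(0)t})$. This proves the first claim.

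\smallskip

\noindent$\bullet$ Choose $b$ and $R_1$ as in \eqref{small}, and let the radius be a large constant $R$. Let $A'/A=g(A)-CD$ and $A(0)=bR^{-\lambda}$. As long as $A\le\theta$, we have $A'/A\ge\theta g(\theta)$ and $Pw\le0$. The height reaches $\theta$ at the time
$$
T(R)=\int_{bR^{-\lambda}}^{\theta}\frac{dz}{z\,\big(g(z)-Cz^{m-1}R^{-2s}\big)},
$$
and $u(x,t_b+T(R))\ge\theta\,\Phi(x/R)$ by \eqref{tail} and Lemma \ref{comp}. If we replace the bracket in the denominator by $f'(0)$, the error is at most a constant times
$$
\int_0^1\big(f'(0)-g(z)\big)\,\frac{dz}{z}+R^{-2s}\int_{bR^{-\lambda}}^1z^{m-2}\,dz.
$$
This stays bounded as $R\to\infty$, by \eqref{dini} and $\lambda(1-m)\le2s$. Thus $T(R)=\sigma_*^{-1}\log R+O(1)$. Since $T$ is continuous, every large $t$ equals $t_b+T(R)$ for some $R\asymp e^{\sigma_*t}$. The second claim follows for every level below $\theta$, and $\theta$ is arbitrary. The translation made in Section \ref{sec.inner} only affects $C_\theta$.
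\finprf

\section{Appendix. The comparison principle}

We prove Lemma \ref{comp} by the usual $L^1$ method, based on Kato's inequality. The cut-off estimate is of the kind used in \cite[Section 2]{BV}.

\medskip

\noindent$\bullet$ If $z$ is smooth and bounded, and $\eta$ is smooth and convex, then \eqref{PV} gives $L_s\eta(z)\le\eta'(z)L_sz$. By mollification, this holds in distributions whenever $z$ is bounded and $L_sz$ is locally integrable. Take a sequence of such $\eta$ with $\eta(0)=0$ and $0\le\eta'\uparrow\mathbf 1_{(0,\infty)}$. In the limit,
$$
L_s(z_+)\le\mathbf 1_{\{z>0\}}L_sz.
$$
We use this for $z=v^m-w^m$, which is positive exactly where $v>w$. Adding the identity $\partial_t(v-w)_+=\mathbf 1_{\{v>w\}}(v-w)_t$ and using the hypothesis, we obtain
$$
\partial_t(v-w)_++L_s(z_+)\le\mathbf 1_{\{v>w\}}\big(f(v)-f(w)\big)\le M\,(v-w)_+,
$$
where $M$ is the Lipschitz constant of $f$.

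\smallskip

\noindent$\bullet$ Test this inequality with $\zeta_n(x)=\zeta(x/n)$, where $\zeta\in C_c^\infty(\RN)$, $0\le\zeta\le1$ and $\zeta(0)=1$. With $Y(t)=\int(v-w)_+(x,t)\,dx$, and since $Y(0)=0$ and $z_+\le v^m$, we get
$$
\int(v-w)_+(x,t)\,\zeta_n\,dx\le M\int_0^tY\,d\tau+\int_0^t\!\!\int v^m\,|L_s\zeta_n|\,dx\,d\tau.
$$
Let $k=\min\{m,1\}$. The function $L_s\zeta$ is bounded and $O(|x|^{-N-2s})$, so it lies in every $L^p$, $1\le p\le\infty$. By H\"older's inequality and scaling,
$$
\int v^m\,|L_s\zeta_n|\,dx\le\|v\|_\infty^{m-k}\,\|v(\cdot,\tau)\|_1^{k}\,\|L_s\zeta\|_{1/(1-k)}\;n^{N(1-k)-2s}.
$$
The last exponent is negative because $m>m_c$. Letting $n\to\infty$ gives $Y(t)\le M\int_0^tY\,d\tau$, and $Y\equiv0$ by Gronwall's lemma.
\finprf

\section*{Comments and open problems}

\noindent$\bullet$ Step II is needed only for $m\le m_1$. For $m>m_1$ we have $\lambda(1-m)<2s$, so \eqref{small} holds for any $b>0$ once $R_1$ is large, and Lemma \ref{seed} suffices.

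\noindent$\bullet$ Concavity enters only through the positivity and monotonicity of $f(u)/u$ on $(0,1)$. The condition $f'(1)<0$ is not used.

\noindent$\bullet$ For $m=m_1$, the logarithm in Lemma \ref{profile} suggests a correction to the position $e^{\sigma_*t}$ of the level sets. We have not determined it. The range $m\le m_c$ is not covered by our argument.

\end{document}
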